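\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\DD}{\mathcal D}
\newcommand{\E}{\dot{\mathsf E}}
\newcommand{\af}{\mathfrak a}
\newcommand{\pom}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

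\title[A short proof of the parabolic $L^p$ Neumann estimate]
{A short proof of the $L^p$ Neumann estimate for parabolic operators with small Carleson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dindo\v s, Li and Pipher proved that, for any given $1<p<\infty$, the $L^p$ Neumann problem for $-\partial_tu+\divg(A\nabla u)=0$ on a Lipschitz cylinder is solvable once the Carleson norm of the coefficients and the Lipschitz constant are small enough. We give a short proof of their theorem in its full generality.

We freeze the coefficients at each boundary point and each scale, and sum the errors by Littlewood--Paley theory. One local estimate then covers every exponent, on both bounded and unbounded domains, without a priori finiteness of the nontangential maximal function. The proof uses no good-$\lambda$ inequality, no result on the Dirichlet or Regularity problem, and no perturbation or interpolation theorem for boundary value problems.
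\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Dindo\v s, Li and Pipher \cite{DLP3}. That theorem solves the Neumann problem with $L^p$ data for parabolic operators whose coefficients, which may be time-dependent and nonsymmetric, have small oscillation in the Carleson sense. It applies to every $1<p<\infty$, and to bounded and unbounded Lipschitz cylinders with small Lipschitz constant.

Carleson conditions on coefficients appear when a Lipschitz boundary is flattened by a smoothed change of variables \cite{D}. Kenig and Pipher \cite{KP01} solved the elliptic Dirichlet problem under such a condition. Dindo\v s, Pipher and Rule \cite{DPR} solved the elliptic Regularity and Neumann problems when the Carleson norm is small. For the Neumann problem smallness is essential: Mourgoglou \cite{M} has shown that, in dimensions three and higher, a finite Carleson norm is compatible with failure at every $p$. The parabolic Dirichlet and Regularity problems are treated in \cite{DDH} and \cite{DLP1}.

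We consider the equation
\begin{equation}\label{pde}
 \LL u:=-\partial_tu+\divg(A\nabla u)=0\quad\text{in }\Omega=\OO\times\R,
\end{equation}
where $\OO\subset\R^n$ is a Lipschitz domain and $n\ge2$. The matrix $A=A(X,t)$ is real and measurable, and almost everywhere it satisfies
\begin{equation}\label{ell}
 A\xi\cdot\xi\ge\lambda|\xi|^2\quad(\xi\in\R^n),\qquad |A|\le\Lambda .
\end{equation}
Let $\delta(Y)$ be the parabolic distance from $Y=(X,t)$ to $\pom$, and let $B_Y$ be the parabolic ball with centre $Y$ and radius $\delta(Y)/2$. The regularity of $A$ is measured by the Carleson norm $\|\mu\|_C$ of either of the measures
\begin{align}
 d\mu&=\sup_{B_Y}\big(\delta|\nabla A|^2+\delta^3|\partial_tA|^2\big)\,dY,\label{grad}\\
 d\mu&=\delta(Y)^{-1}\big(\osc_{B_Y}A\big)^2\,dY.\label{osc}
\end{align}
By the mean value theorem, the second measure is at most a constant times the first. We therefore work only with \eqref{osc}, and we never differentiate $A$.

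The proof in \cite{DLP3}, which is the only earlier one we know, develops the method of \cite{DPR}. It estimates $p$-adapted square functions of the tangential and conormal derivatives for $p=8,12,\dots$, and compares them with maximal functions through good-$\lambda$ inequalities. It also relies on the Dirichlet theorem of \cite{DDH}, a perturbation theorem of Ulmer, the localization and interpolation theorems of \cite{DLP2}, a flattening map with constant Jacobian, and a bootstrap which shows that the maximal function is finite. None of these is needed here. Our argument has three steps.

\begin{enumerate}
\item We freeze $A$ at a boundary point $z$ and a scale $r$, and test \eqref{pde} against an explicit solution of the frozen adjoint equation. This bounds a Littlewood--Paley piece of the tangential gradient of $u|_{\pom}$ by the corresponding piece of the Neumann datum, plus an error. The Carleson condition makes the errors square summable in $r$.
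\item A blow-up argument bounds the Whitney averages of $\nabla u$ by averages of the tangential gradient and of the datum, plus a small error.
\item The errors could now be absorbed if we knew that $\wt N(\nabla u)\in L^p$. Instead we apply the first two steps to bounds for $\nabla u$ of the form $F+\delta^{-1/2}G$, with $F\in L^p(\pom)$ and $G\in L^2(\pom)$. Finite energy gives such a bound with $F=0$. Each application halves the norm of $G$ and keeps $F$ bounded in $L^p$.
\end{enumerate}

Each step has antecedents. David, Li and Mayboroda \cite{DLM} compare solutions with constant coefficient solutions at all locations and scales in order to prove Carleson estimates for Green functions; see also \cite{BTZ}. Frozen kernels are the basis of the small BMO theory \cite{CFL,MMS}, and freezing at the scale of each frequency is the idea of paradifferential calculus \cite{B}. Step (2) follows the compactness method of \cite{AL,Si}. Step (3) is a form of regularity lifting by a contraction on two spaces \cite{CL}. Small Carleson perturbations of elliptic Neumann problems are studied in \cite{KP95,AA} and, by a fixed point argument, in \cite{FL}. What we add is the way these ideas combine to prove the following theorem.

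\begin{theorem}[\cite{DLP3}]\label{main}
Let $1<p<\infty$. There is $\delta_0=\delta_0(n,p,\lambda,\Lambda)>0$ with the following property. Let $\OO$ be a bounded or unbounded Lipschitz domain with character $(\ell,N,C_0)$, let $A$ satisfy \eqref{ell}, and let $\mu$ be given by \eqref{grad} or by \eqref{osc}. If $\max\{\ell,\|\mu\|_C\}<\delta_0$, then the $L^p$ Neumann problem for $\LL$ is solvable in $\Omega$. That is, every energy solution with Neumann datum $g\in L^p(\pom)$ satisfies
\begin{equation}\label{est}
 \|\wt N(\nabla u)\|_{L^p(\pom)}\le C\|g\|_{L^p(\pom)}.
\end{equation}
The solution operator extends by continuity to all $g\in L^p(\pom)$, and gives weak solutions of the Neumann problem that satisfy \eqref{est}.
\end{theorem}

On unbounded domains $C=C(n,p,\lambda,\Lambda)$. On bounded domains $C$ also depends on the Lipschitz character. This dependence is not displayed in \cite{DLP3}, but it is unavoidable; see Remark~\ref{rem:C}. Because step (2) uses compactness, we do not obtain an explicit value of $\delta_0$. We do not discuss the separate results of \cite{DLP3} on half-order time derivatives.

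\subsection{A guide to the proof}
Section~\ref{S:def} fixes the definitions and flattens the boundary. Section~\ref{S:graph} states the local estimate, Proposition~\ref{local}, and deduces the theorem on graph domains by step (3). Sections~\ref{S:freeze} and~\ref{S:LP} carry out step (1). Section~\ref{S:blow} carries out step (2) and proves the local estimate. Section~\ref{S:bdd} treats bounded domains.

\section{Definitions}\label{S:def}

\begin{definition}
An \emph{unbounded Lipschitz domain}, or graph domain, is a set $\{(x,x_n):x_n>\phi(x)\}$, in suitable orthogonal coordinates, with $\|\nabla\phi\|_\infty\le\ell$. A bounded connected open set $\OO$ is a \emph{Lipschitz domain with character} $(\ell,N,C_0)$ if $\partial\OO$ is covered by at most $N$ coordinate cylinders, with radii within a factor $C_0$ of a common scale $r_0$, and $\OO$ agrees with such a graph domain in the eightfold dilate of each cylinder.
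\end{definition}

Balls $B_r(Y)$ and the function $\delta$ refer to the metric $d((X,t),(X',t'))=(|X-X'|^2+|t-t'|)^{1/2}$. The boundary $\pom$ carries surface measure times $dt$. The \emph{Carleson norm} and the \emph{nontangential maximal function} are
\[
 \|\mu\|_C=\sup_{P\in\pom,\ r>0}\frac{\mu(B_r(P)\cap\Omega)}{r^{n+1}},\qquad
 \wt N(\nabla u)(P)=\sup_{Y\in\Gamma(P)}\Big(\fint_{B_Y}|\nabla u|^2\Big)^{1/2},
\]
where $\Gamma(P)=\{Y\in\Omega:d(Y,P)<(1+a)\delta(Y)\}$. Different apertures $a$ give equivalent $L^p$ norms, and we use the aperture $a=a(n)$ fixed in Lemma~\ref{flatten}.

From now on the scales $h,r,s,\rho,R$ are integer powers of $2$, and sums over them run over such powers. We put
\[
 \UU_r(P)=\sup\Big\{\Big(\fint_{B_Y}|\nabla u|^2\Big)^{1/2}:\ Y\in\Gamma(P),\ r\le\delta(Y)<2r\Big\},
\]
with $\sup\emptyset=0$, so that $\wt N(\nabla u)=\sup_r\UU_r$. Unless stated otherwise, implicit constants depend only on $n,p,\lambda,\Lambda$.

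\subsection{Energy solutions}
Write $\partial_t=D_t^{1/2}H_tD_t^{1/2}$, where $H_t$ is the Hilbert transform in time. The energy space $\E$ is the completion of $C_c^\infty(\overline\Omega)$, modulo constants, in the norm $\|\nabla u\|_2+\|D_t^{1/2}u\|_2$. Let
\[
 \af(u,\zeta)=\iint_\Omega A\nabla u\cdot\nabla\zeta+H_tD_t^{1/2}u\,D_t^{1/2}\zeta .
\]
We call $g\in L^p(\pom)$ an \emph{energy datum} if $\zeta\mapsto\int_{\pom}g\zeta$ extends from $C_c^\infty(\overline\Omega)$ to a bounded functional $\langle g,\cdot\rangle$ on $\E$. The \emph{energy solution} is the unique $u\in\E$ with $\af(u,\cdot)=\langle g,\cdot\rangle$. It exists by the Lax--Milgram lemma, because $\af(u,u+cH_tu)$ is coercive for small $c>0$; see \cite{AEN}. It belongs to $L^2_\loc(\overline\Omega)$ and satisfies
\begin{equation}\label{weak}
 \iint_\Omega A\nabla u\cdot\nabla\zeta-u\,\partial_t\zeta=\int_{\pom}g\zeta
\end{equation}
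for all Lipschitz functions $\zeta$ with compact support in $\overline\Omega$.

\subsection{Notation in the half-space}
We write points of $\R^n_+\times\R$ as $(z,x_n)$, where $z=(x,t)\in\R^{n-1}\times\R=\R^n$. The symbol $\nabla$ always denotes the spatial gradient. With $\|z\|=\max\{|x_1|,\dots,|x_{n-1}|,|t|^{1/2}\}$, put
\begin{gather*}
 \Delta_r(z)=\{y:\|y-z\|<r\},\qquad T_r(z)=\Delta_r(z)\times(0,r),\\
 V_r(z)=\Delta_r(z)\times(r/2,r),\qquad W_r(z)=\Delta_r(z)\times(r/4,r),\\
 W_r^*(z)=\Delta_{Lr}(z)\times(r/L,Lr),
\end{gather*}
where $L=L(n)$ is fixed in Lemma~\ref{flatten}. We omit $z$ when it is the origin. For a function $u$ on the half-space let
\[
 U_r(z)=\Big(\fint_{W_r(z)}|\nabla u|^2\Big)^{1/2},\qquad
 U^*_r(z)=\Big(\fint_{W^*_r(z)}|\nabla u|^2\Big)^{1/2}.
\]
Let $\DD_s$ be the grid of half-open dyadic parabolic cubes in $\R^n$ with spatial side $s$ and time length $s^2$. Thus $Q\subset\Delta_s(y)$ whenever $y\in Q\in\DD_s$.

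Let $M$ be the uncentred maximal operator over the sets $\Delta_r(z)$, here with arbitrary real radii, and let $M^2=M\circ M$. Note that $Me\le M^2e$. For a kernel $k$ on $\R^n$ write $k_r(x,t)=r^{-n-1}k(x/r,t/r^2)$. If $|k(z)|\le(1+\|z\|)^{-n-2}$, then $|k_r*e|\lesssim Me$.

We use two classical inequalities, valid for $1<p<\infty$. The first is the Fefferman--Stein inequality
\begin{equation}\label{FS}
 \Big\|\Big(\sum_s(Me_s)^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_s|e_s|^2\Big)^{1/2}\Big\|_p .
\end{equation}
It follows from \cite{FS}, since $M$ is dominated by the composition of the maximal operators in $x$ and in $t$. The second is the Littlewood--Paley inequality, together with its dual. If $\widehat\psi\in C_c^\infty(\R^n\setminus\{0\})$, then
\begin{equation}\label{LP}
 \Big\|\Big(\sum_s|\psi_s*e|^2\Big)^{1/2}\Big\|_p\lesssim\|e\|_p,\qquad
 \Big\|\sum_s\psi_s*e_s\Big\|_p\lesssim\Big\|\Big(\sum_s|e_s|^2\Big)^{1/2}\Big\|_p .
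\end{equation}
These follow from Khinchin's inequality and the Marcinkiewicz multiplier theorem \cite[Chapter IV]{St}.

\subsection{Graph coordinates}
Flattening the boundary puts a time-independent weight in front of $\partial_t$. We keep this weight in the equation.

\begin{definition}\label{def:flat}
A function $u$ with $u,\nabla u\in L^2(T_{16})$ is an \emph{$\eps$-flat solution} with datum $g\in L^p(\Delta_{16})$ if
\begin{equation}\label{flateq}
 \iint A\nabla u\cdot\nabla w-Ju\,\partial_tw=\int g\,w(\cdot,0)
 \quad\text{for all }w\in C_c^\infty(\Delta_{16}\times[0,16)),
\end{equation}
where $A$ and $J$ have the following properties.
\begin{enumerate}
\item The matrix $A$ satisfies \eqref{ell} with constants $\lambda/2$ and $2\Lambda$. The function $J$ is independent of $t$, and $1/2\le J\le2$.
\item There are numbers $\alpha_Q\ge0$, indexed by the dyadic cubes, such that
\begin{gather}
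 \osc_{W_s(y)}A+\sup_{W_s(y)}|J-1|\le\alpha_Q\qquad(Q\in\DD_s,\ y\in Q\cap\Delta_8,\ s\le8),\label{alpha}\\
 \sum_{Q\subset Q_0}\alpha_Q^2|Q|\le\eps^2|Q_0|\qquad\text{for every dyadic cube }Q_0.\label{pack}
\end{gather}
\end{enumerate}
\end{definition}

In particular $\alpha_Q\le\eps$. Since $J$ is independent of $t$, the usual interior Caccioppoli inequality holds for \eqref{flateq}. So does the Poincar\'e inequality
\begin{equation}\label{poin}
 \Big\|u-\fint_Du\Big\|_{L^q(D)}\lesssim\rho\,\|\nabla u\|_{L^q(D)},\qquad q=1,2,
\end{equation}
where $D=O\times I\subset T_{16}$, the spatial box $O$ has sides comparable to $\rho$, and $|I|\simeq\rho^2$. To see this, take a bump $\chi\in C_c^\infty(O)$ at scale $\rho$ with $\int J\chi=1$, and put $m(t)=\int Ju\chi\,dX$. The spatial Poincar\'e inequality controls $u-m$. By \eqref{flateq}, $m'=-\int A\nabla u\cdot\nabla\chi\,dX$, so $\osc_Im\lesssim\rho\fint_D|\nabla u|$.

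\begin{lemma}[flattening]\label{flatten}
Suppose that, in the ball $|X|<100\sqrt n$, the domain $\OO$ agrees with $\{x_n>\phi(x)\}$, where $\phi(0)=0$ and $\|\nabla\phi\|_\infty\le\ell\le\ell_0(n)$. There is a time-independent $2$-bi-Lipschitz map $\Phi$, with $\Phi(x,0)=(x,\phi(x))$, such that the following holds. If $u$ is an energy solution with datum $g$, then $u\circ\Phi$ is an $\eps$-flat solution with $\eps^2\lesssim\ell^2+\|\mu\|_C$, and its datum is bounded by $2|g\circ\Phi|$. For suitable $a=a(n)$ and $L=L(n)$, the averages $U_r$ and $U_r^*$ of $u\circ\Phi$ satisfy
\begin{equation}\label{compare}
\begin{aligned}
 U_r(z)&\lesssim\sum_{r/8\le s\le r}\UU_s(\Phi(z,0))&&(z\in\Delta_8,\ r\le8),\\
 \UU_r(\Phi(z,0))&\lesssim U_r^*(z)&&(z\in\Delta_1,\ r\le1/L).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We use the classical map of Dahlberg, Kenig, Ne\v cas and Stein. Take an even $\theta\in C_c^\infty(\R^{n-1})$ with integral one, and set
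\[
 \phi^*(x,x_n)=\int\theta(x')\phi(x-x_nx')\,dx',\qquad\Phi(x,x_n)=(x,x_n+\phi^*(x,x_n)).
\]
Then $|D\Phi-I|\le C\ell\le1/10$ if $\ell_0$ is small. So $\Phi$ maps $\R^n_+$ onto the region above the graph, it is $2$-bi-Lipschitz, and $x_n/2\le\delta\circ\Phi\le2x_n$ on $T_{16}$. Changing variables in \eqref{weak} gives \eqref{flateq} with weight $J=1+\partial_n\phi^*$, matrix $J(D\Phi)^{-1}(A\circ\Phi)(D\Phi)^{-T}$ and datum $(1+|\nabla\phi|^2)^{1/2}g\circ\Phi$. Property (1) of Definition~\ref{def:flat} follows.

For large $a$, the set $\Phi(W_r(z))$ lies in $\Gamma(\Phi(z,0))$, and it is covered by $C(n)$ balls $B_Y$ centred in it. For large $L$, each ball in the definition of $\UU_r(\Phi(z,0))$ lies in $\Phi(W_r^*(z))$. This proves \eqref{compare}.

For $Q\in\DD_s$ meeting $\Delta_8$, with $s\le8$, let $W_Q$ be the union of the boxes $W_s(y)$, $y\in Q\cap\Delta_8$. Property (2) holds with
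\[
 \alpha_Q=C\osc_{W_Q}(A\circ\Phi)+C\sup_{W_Q}\big(|\partial_n\phi^*|+x_n|\nabla^2\phi^*|\big),
\]
and $\alpha_Q=0$ for all other cubes. Indeed \eqref{alpha} is clear, and we check \eqref{pack} for each of the two terms.

The ball $B'=B_{\delta(Y)/8}(Y)$ is contained in $B_{Y'}$ for every $Y'\in B'$. Hence $(\osc_{B'}A)^2\lesssim\delta(Y)^{-n-1}\mu(B')$. Let $E_Q$ be the union of these balls over $Y\in\Phi(W_Q)$. Any two points of $\Phi(W_Q)$ are joined by a chain of $C(n)$ of them, so $(\osc_{W_Q}A\circ\Phi)^2|Q|\lesssim\mu(E_Q)$. The sets $E_Q$ have bounded overlap. For $Q\subset Q_0\in\DD_r$ they lie in one ball of radius $Cr$ centred on $\pom$. So the first term contributes $C\|\mu\|_C|Q_0|$.

The functions $\partial_n\phi^*$ and $x_n\partial_i\partial_j\phi^*$ are finite sums of functions
\[
 b(x,x_n)=\int k(x')\,\partial_m\phi(x-x_nx')\,dx',\qquad k\in C_c^\infty(\R^{n-1}),\quad\int k=0,
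\]
and this class is preserved by the operators $x_n\partial_i$, $1\le i\le n$. Plancherel's theorem, applied to $\nabla\phi$ restricted to $|x-x_0|<Cr$, gives
\[
 \int_0^r\int_{|x-x_0|<r}|b|^2\,\frac{dx\,dx_n}{x_n}\lesssim\ell^2r^{n-1}.
\]
By Sobolev's inequality, $\sup_{W_Q}|b|^2$ is bounded by the averages over $W_Q$ of the squares of finitely many functions in the same class. So the second term contributes $C\ell^2|Q_0|$.
\end{proof}

\section{Proof of Theorem~\ref{main} on graph domains}\label{S:graph}

Let $u$ be an energy solution with datum $g\in L^p(\pom)$. Definition~\ref{def:maj}, Lemma~\ref{iterate} and Proposition~\ref{local} apply to bounded domains as well.

\begin{definition}\label{def:maj}
A pair of nonnegative functions $(F,G)\in L^p(\pom)\times L^2(\pom)$ is a \emph{majorant} if $\UU_r\le F+r^{-1/2}G$ almost everywhere, for every $r$.
\end{definition}

\begin{lemma}[iteration]\label{iterate}
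Suppose that for every majorant $(F,G)$ there is a majorant $(F',G')$ with
\begin{equation}\label{contract}
 \|F'\|_p\le C_1\|g\|_p+\tfrac12\|F\|_p,\qquad\|G'\|_2\le\tfrac12\|G\|_2 .
\end{equation}
Then $\|\wt N(\nabla u)\|_p\le2C_1\|g\|_p$.
\end{lemma}

\begin{proof}
We have $\UU_r(P)^2\lesssim r^{-n-2}\iint|\nabla u|^2$, where the integral is over the points $Y$ with $r/2\le\delta(Y)\le3r$ and $d(Y,P)\le Cr$. By Fubini's theorem, $\sum_rr\|\UU_r\|_2^2\le C_\OO\|\nabla u\|_2^2<\infty$. So $F_0=0$ and $G_0=\sup_rr^{1/2}\UU_r$ form a majorant.

Iterating, we obtain majorants $(F_j,G_j)$ with $\|F_j\|_p\le2C_1\|g\|_p$ and $\|G_j\|_2\le2^{-j}\|G_0\|_2$. Then $G_j\to0$ almost everywhere, so $\sup_r\UU_r\le\liminf_jF_j$ almost everywhere. Fatou's lemma finishes the proof.
\end{proof}

The next proposition is a local form of \eqref{contract}. It is proved in Sections~\ref{S:freeze}--\ref{S:blow}.

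\begin{proposition}[local estimate]\label{local}
For each $\gamma\in(0,1)$ there are $\delta_0$, $K$ and $C$, depending only on $n,p,\lambda,\Lambda,\gamma$, with the following property. Let $\max\{\ell,\|\mu\|_C\}<\delta_0$ and $P\in\pom$. Suppose that $\Omega$ agrees, in $B^*=B_{100\sqrt nR}(P)$, with the cylinder over a graph domain of constant $\ell$. Put $S=B_R(P)\cap\pom$ and $S^*=B^*\cap\pom$. Then for every majorant $(F,G)$ there are nonnegative functions $F',G'$ on $S$ such that
\begin{gather}
 \UU_r\le F'+r^{-1/2}G'+CR^{-n-2}\iint_{B^*\cap\Omega}|\nabla u|
 \quad\text{a.e. on $S$, for }r\le R/K,\label{loc1}\\
 \|F'\|_{L^p(S)}\le C\|g\|_{L^p(S^*)}+\gamma\|F\|_{L^p(S^*)},\qquad
 \|G'\|_{L^2(S)}\le\gamma\|G\|_{L^2(S^*)}.\label{loc2}
\end{gather}
\end{proposition}

\begin{proof}[Proof of \eqref{est} on graph domains]
Fix $P$ and a majorant $(F,G)$. Apply Proposition~\ref{local} with $\gamma=1/2$ for each $R$, and extend the resulting functions $F'_R,G'_R$ by zero. By \eqref{loc2}, along a sequence $R\to\infty$ they converge weakly, in $L^p$ and $L^2$, to functions $F',G'$ that satisfy \eqref{contract}.

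The last term of \eqref{loc1} is at most $CR^{-(n+2)/2}\|\nabla u\|_2$, which tends to zero. For fixed $r$, the inequality \eqref{loc1} holds on any given bounded set once $R$ is large, and its right-hand side is linear in $(F'_R,G'_R)$. It therefore passes to the weak limit. So $(F',G')$ is a majorant, and Lemma~\ref{iterate} applies.
\end{proof}

\subsection{Arbitrary data in $L^p$}\label{ss:ext}
On either type of domain, the last assertion of Theorem~\ref{main} follows from the first. Let $g=\partial_tb$ with $b\in C_c^\infty(\R^{n+1})$. For a test function $\zeta$, let $m(t)$ be the mean of $\zeta(\cdot,t)$ over a fixed ball in $\OO$. The trace and Poincar\'e inequalities in space, and Plancherel's theorem in time, give
\[
 \Big|\int_{\pom}g(\zeta-m)\Big|\le C_b\|\nabla\zeta\|_2,\qquad
 \Big|\int_{\pom}g\,m\Big|\le C_b\|D_t^{1/2}m\|_2\le C_b'\|D_t^{1/2}\zeta\|_2 .
\]
So $g$ is an energy datum. Such data are dense in $L^p(\pom)$, because a function in $L^{p'}(\pom)$ that annihilates them is independent of $t$, and hence is zero.

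Now let $g\in L^p(\pom)$, and take energy data $g_j\to g$ with solutions $u_j$. By \eqref{est}, the gradients $\nabla u_j$ are Cauchy in $L^1$ on bounded subsets of $\Omega$, and in $L^2$ on compact subsets. The argument for \eqref{poin} shows that, after we subtract constants, the same is true of $u_j$. The limit satisfies \eqref{weak}, and it satisfies \eqref{est} by Fatou's lemma. Up to a constant, it does not depend on the sequence $g_j$.

\section{Freezing the coefficients}\label{S:freeze}

From here until the proof of Proposition~\ref{local}, $u$ is an $\eps$-flat solution, and its datum $g$ is extended by zero to $\R^n$. We are also given nonnegative functions $F\in L^p(\R^n)$ and $G\in L^2(\R^n)$ with
\begin{equation}\label{maj}
 U_s(y)\le F(y)+s^{-1/2}G(y)\qquad\text{for a.e. }y\in\Delta_8\text{ and all }s\le8.
\end{equation}
For $y\in Q\in\DD_s$ put
\[
 \alpha_s(y)=\alpha_Q,\qquad\beta_s(y)=\alpha_Q\inf_QMF .
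\]
Thus $\beta_s\le\eps MF$. The next lemma is a dyadic form of a standard tent space estimate \cite{CMS,CV}. It is the only place where we use the packing condition \eqref{pack}, as opposed to its consequence $\alpha_Q\le\eps$.

\begin{lemma}\label{carl}
We have $\big\|\big(\sum_s\beta_s^2\big)^{1/2}\big\|_p\lesssim\eps\|F\|_p$.
\end{lemma}

\begin{proof}
For every measurable $E\ge0$,
\begin{equation}\label{embed}
 \sum_Q\alpha_Q^2|Q|\inf_QE\le\eps^2\int E.
\end{equation}
Indeed, in any finite family of cubes, apply \eqref{pack} to the maximal cubes with $\inf_QE>\tau$, and then integrate in $\tau$.

Write $\beta^2=\sum_s\beta_s^2$. If $p\le2$, then $\beta^2\le(MF)^{2-p}\sum_Q\alpha_Q^2\mathbf 1_Q\inf_Q(MF)^p$. H\"older's inequality and \eqref{embed} give $\int\beta^p\le\eps^p\int(MF)^p$. If $p>2$, let $0\le\omega\in L^{(p/2)'}$. Since $\fint_Q\omega\lesssim\inf_QM\omega$, \eqref{embed} gives
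\[
 \int\beta^2\omega\lesssim\eps^2\int(MF)^2M\omega\lesssim\eps^2\|F\|_p^2\,\|\omega\|_{(p/2)'}.\qedhere
\]
\end{proof}

We also record a consequence of Fubini's theorem. For $E\ge0$ and $s\le\rho$,
\begin{equation}\label{layer}
 \iint_{\Delta_\rho(z)\times(0,s)}E\lesssim\sum_{h\le s}h\int_{\Delta_\rho(z)}\Big(\fint_{W_h(y)}E\Big)\,dy .
\end{equation}
This holds because a point of $\Delta_\rho(z)\times[h/2,h)$ lies in $W_h(y)$ for a set of $y\in\Delta_\rho(z)$ of measure at least $h^{n+1}$.

Define the frozen matrix and the frozen form by
\[
 A_{z,r}=\fint_{V_r(z)}A,\qquad
 \af_{z,r}(u,w)=\iint A_{z,r}\nabla u\cdot\nabla w-u\,\partial_tw .
\]

\begin{lemma}[freezing]\label{freeze}
Let $z\in\Delta_4$ and $r\le\rho\le4$. Let $w\in C_c^\infty(\Delta_\rho(z)\times[0,\rho))$ satisfy $\rho|\nabla w|+\rho^2|\partial_tw|\le\rho^{-n-1}$. Then
\[
 \Big|\af_{z,r}(u,w)-\int g\,w(\cdot,0)\Big|
 \lesssim\sum_{s\le2\rho}\frac sr\,M\beta_s(z)+\eps\,\frac{\rho^{1/2}}r\,MG(z).
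\]
\end{lemma}

\begin{proof}
Let $c$ be the mean of $u$ over $V_\rho(z)$. By \eqref{flateq}, and since $J$ is independent of $t$,
\[
 \af_{z,r}(u,w)-\int g\,w(\cdot,0)=\iint(A_{z,r}-A)\nabla u\cdot\nabla w+(J-1)(u-c)\,\partial_tw .
\]
It therefore suffices to estimate the mean over $T_\rho(z)$ of
\[
 E=|A-A_{z,r}|\,|\nabla u|+\rho^{-1}|J-1|\,|u-c|.
\]

Fix $y\in\Delta_\rho(z)$ and $h\le\rho$. In the chain $W_h(y),W_{2h}(y),\dots,W_{2\rho}(y)$, consecutive boxes share a fixed proportion of their measures, and the last box contains $V_\rho(z)$. Also, $W_s(z)$ contains both $V_s(z)$ and $V_{s/2}(z)$. So on $W_h(y)$ we have $|J-1|\le\alpha_h(y)$ and
\[
 |A-A_{z,r}|\le|A-A_{z,\rho}|+|A_{z,\rho}-A_{z,r}|
 \le\sum_{h\le s\le2\rho}\alpha_s(y)+\sum_{r<s\le\rho}\alpha_s(z).
\]
Applying \eqref{poin} along the same chain, and then \eqref{maj}, we get
\[
 \fint_{W_h(y)}|u-c|\lesssim\sum_{h\le s\le2\rho}s\,U_s(y)\lesssim\rho\big(F(y)+h^{-1/2}G(y)\big)
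\]
for almost every $y$. Hence
\[
 \fint_{W_h(y)}E\lesssim\Big(\sum_{h\le s\le2\rho}\alpha_s(y)+\sum_{r<s\le\rho}\alpha_s(z)\Big)\big(F(y)+h^{-1/2}G(y)\big).
\]
Insert this in \eqref{layer} and sum in $h$ first. The result is
\[
 \fint_{T_\rho(z)}E\lesssim\sum_{s\le2\rho}\frac s\rho\fint_{\Delta_\rho(z)}\alpha_s\big(F+s^{-1/2}G\big)
 +\sum_{r<s\le\rho}\alpha_s(z)\fint_{\Delta_\rho(z)}\big(F+\rho^{-1/2}G\big).
\]

Since $\alpha_s\le\eps$, the terms with $G$ total at most $C\eps(1+\log(\rho/r))\rho^{-1/2}MG(z)$, which is acceptable. For the terms with $F$, note that $\int_Q\alpha_sF\lesssim\int_Q\beta_s$ for $Q\in\DD_s$. So in the first sum
\[
 \fint_{\Delta_\rho(z)}\alpha_sF\lesssim\fint_{\Delta_{3\rho}(z)}\beta_s\le M\beta_s(z).
\]
In the second sum, $\Delta_\rho(z)$ contains the cube of $\DD_s$ that contains $z$. Therefore $\alpha_s(z)\fint_{\Delta_\rho(z)}F\le\beta_s(z)\lesssim M\beta_s(z)$. Finally, $s/\rho\le s/r$ in the first sum and $1\le s/r$ in the second.
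\end{proof}

\section{Bounds for the tangential gradient}\label{S:LP}

Let $\Theta=\iint_{T_{16}}|\nabla u|$. Multiply $u-\fint_{T_{16}}u$ by a cutoff in $C_c^\infty(\Delta_{16}\times[0,16))$ that equals one on $T_8$. Call the product $v$, let $v_0$ be its trace on $x_n=0$, and let $f$ be the distribution $\nabla_xv_0$. On $\Delta_8$ this is the tangential gradient of the trace of $u$. By \eqref{poin} and integration in $x_n$,
\begin{equation}\label{vL1}
 \|v\|_1+\|\nabla v\|_1+\|v_0\|_1\lesssim\Theta .
\end{equation}

Fix $\eta\in C_c^\infty(\Delta_1)$ with integral one. Fix also real, even Schwartz functions $\psi$ and $\wt\psi$ on $\R^n$ whose Fourier transforms are compactly supported away from the origin. We require that
\[
 \sum_s\widehat\psi(s\xi,s^2\tau)^2=1\qquad\text{for }(\xi,\tau)\ne0,
\]
and that the Fourier transform of $\wt\psi$ equals one on the support of $\widehat\psi$. The aim of this section is the following estimate.

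\begin{proposition}\label{tang}
There is a function $f^1$ with $\|f^1\|_p\lesssim\|g\|_p+\eps\|F\|_p$ such that
\[
 |\eta_r*f(z)|\lesssim Mf^1(z)+\eps r^{-1/2}M^2G(z)+\Theta\qquad(z\in\Delta_1,\ r\le1).
\]
\end{proposition}

We first construct the test functions.

\begin{lemma}\label{test}
Let $A_0=(a_{ij})$ be a constant real matrix that satisfies \eqref{ell} with constants $\lambda/2$ and $2\Lambda$, and let $1\le k<n$. There is a real smooth function $w$ on $\R^n\times[0,\infty)$ with
\[
 \partial_tw+\divg(A_0^T\nabla w)=0,\qquad e_n\cdot A_0^T\nabla w\big|_{x_n=0}=\partial_k\psi .
\]
The function $w$ and all its derivatives decay faster than any power of $\|z\|+x_n$, uniformly in $A_0$. The Fourier transform of $w(\cdot,0)$ is supported in the support of $\widehat\psi$.
\end{lemma}

\begin{proof}
Fix $(\xi,\tau)\neq0$. The function $e^{i(x\cdot\xi+t\tau)-\kappa x_n}$ solves the equation exactly when
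\[
 i\tau+\sum_{i,j}a_{ij}\omega_i\omega_j=0,\qquad\omega=(i\xi,-\kappa).
\]
This is a quadratic equation for $\kappa$. It has no purely imaginary root, by ellipticity, and the sum of its roots is purely imaginary. So exactly one root $\kappa$ has positive real part. That root is simple, and hence is smooth in $(A_0,\xi,\tau)$.

The conormal symbol $m=i\sum_{j<n}a_{jn}\xi_j-a_{nn}\kappa$ has real part $-a_{nn}\operatorname{Re}\kappa\ne0$. Let $w$ be the real part of the inverse Fourier transform, in $z$, of
\[
 i\xi_k\,\widehat\psi(\xi,\tau)\,m^{-1}e^{-\kappa x_n}.
\]
The pairs $(A_0,(\xi,\tau))$ with $(\xi,\tau)$ in the support of $\widehat\psi$ form a compact set. On it, $\operatorname{Re}\kappa$ and $|m|$ are bounded below, and the derivatives of $\kappa$ and $m$ are bounded. This gives the uniform decay.
\end{proof}

\begin{lemma}\label{piece}
For $z\in\Delta_4$ and $r\le4$,
\[
 |\psi_r*f(z)|\lesssim b_r(z)+\eps r^{-1/2}MG(z)+r\Theta ,
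\]
where
\[
 b_r=M(\wt\psi_r*g)+r\,Mg+\sum_s\min\Big\{\frac sr,\frac rs\Big\}M\beta_s .
\]
\end{lemma}

\begin{proof}
Fix $k<n$. Take the function of Lemma~\ref{test} for $A_0=A_{z,r}$. Dilate it parabolically by $r$, centre it at $z$, multiply it by $r^{-n-1}$, and call the result $w$. Its conormal datum is $\partial_k\psi_r(\cdot-z)$, so integration by parts gives
\[
 \psi_r*\partial_kv_0(z)=\af_{z,r}(v,w).
\]
Using a smooth dyadic partition of unity and the rapid decay of $w$, write $w=\sum_{\rho\ge r}w_\rho$ with $w_\rho\in C_c^\infty(\Delta_\rho(z)\times[0,\rho))$ and
\[
 |w_\rho|+\rho|\nabla w_\rho|+\rho^2|\partial_tw_\rho|\lesssim(r/\rho)^2\rho^{-n-1}.
\]
Then
\begin{equation}\label{split}
 \psi_r*\partial_kv_0(z)=\int g\,w(\cdot,0)+\sum_{\rho\ge r}\Big(\af_{z,r}(v,w_\rho)-\int g\,w_\rho(\cdot,0)\Big).
\end{equation}
Because of the Fourier support of $w(\cdot,0)$, the first term equals $\int(\wt\psi_r*g)\,w(\cdot,0)$. It is therefore bounded by $CM(\wt\psi_r*g)(z)$, whatever the frozen matrix is.

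If $\rho\le4$, then $u-v$ is constant on $T_\rho(z)$, so $\af_{z,r}(v,w_\rho)=\af_{z,r}(u,w_\rho)$. By Lemma~\ref{freeze}, these terms of \eqref{split} total at most a constant times
\[
 \sum_{\rho\ge r}\frac{r^2}{\rho^2}\Big(\sum_{s\le2\rho}\frac srM\beta_s(z)+\eps\frac{\rho^{1/2}}rMG(z)\Big)
 \lesssim\sum_s\min\Big\{\frac sr,\frac rs\Big\}M\beta_s(z)+\eps r^{-1/2}MG(z).
\]
If $\rho>4$, then \eqref{vL1} bounds the corresponding term by $C(r/\rho)^2(\Theta+Mg(z))$. These terms total at most $Cr(\Theta+Mg(z))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tang}]
Write $\psi_s*f=e^1_s+e^2_s+e^3_s$ as follows. At points $y\in\Delta_4$ and scales $s\le4$, divide $\psi_s*f(y)$ in proportion to the three terms in Lemma~\ref{piece}, so that
\[
 |e^1_s|\lesssim b_s,\qquad|e^2_s|\lesssim\eps s^{-1/2}MG,\qquad|e^3_s|\lesssim s\Theta .
\]
At all other points and scales put $e^1_s=e^2_s=0$ and $e^3_s=\psi_s*f$. Since $|\widehat f|\le|\xi|\,\|v_0\|_1$, dominated convergence on the Fourier side gives
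\[
 \eta_r*f=\sum_s\eta_r*\psi_s*(e^1_s+e^2_s+e^3_s).
\]
We estimate the three parts at $z\in\Delta_1$, for $r\le1$.

\emph{The first part.} Let $f^1=\sum_s\psi_s*e^1_s$. Use \eqref{LP}, Young's inequality for sequences, \eqref{FS} and Lemma~\ref{carl} to get
\[
 \|f^1\|_p\lesssim\Big\|\Big(\sum_{s\le4}b_s^2\Big)^{1/2}\Big\|_p
 \lesssim\|g\|_p+\Big\|\Big(\sum_s\beta_s^2\Big)^{1/2}\Big\|_p\lesssim\|g\|_p+\eps\|F\|_p .
\]
The series for $f^1$ converges in $L^p$, and $|\eta_r*f^1|\lesssim Mf^1$.

\emph{The second part.} Since $\int\psi=0$, we have, with $\rho=\max\{r,s\}$,
\[
 |\eta_r*\psi_s(y)|\lesssim\min\{1,s/r\}\,\rho^{-n-1}(1+\|y\|/\rho)^{-n-2}.
\]
Hence
\[
 \sum_s|\eta_r*\psi_s*e^2_s|\lesssim\eps\sum_s\min\{1,s/r\}\,s^{-1/2}M^2G\lesssim\eps r^{-1/2}M^2G .
\]

\emph{The third part.} It suffices to show that $\sum_s|\psi_s*e^3_s|\lesssim\Theta$ on $\Delta_2$. By \eqref{vL1}, $\|\psi_s*f\|_1\lesssim s^{-1}\Theta$. For $s>4$ this gives $|\psi_s*e_s^3|\lesssim s^{-n-2}\Theta$. For $s\le4$, split $e^3_s$ into its parts inside and outside $\Delta_4$. On $\Delta_2$ we obtain
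\[
 |\psi_s*e^3_s|\lesssim s\Theta+s^{-1}\Theta\sup_{\|y\|\ge2}|\psi_s(y)|\lesssim s\Theta .
\]
Both bounds are summable in their ranges of $s$.
\end{proof}

\section{Bounds for the Whitney averages}\label{S:blow}

We begin with a Liouville theorem. Its proof uses the equation for the conormal derivative, an idea from \cite{DPR,DLP3}, but only with constant coefficients.

\begin{lemma}\label{liouville}
Let $A_0$ be a constant real elliptic matrix. Suppose that $u$ and $\nabla u$ are integrable on every $T_\rho$, that $\sup_{\rho\ge1}\fint_{T_\rho}|\nabla u|<\infty$, and that
\[
 \iint A_0\nabla u\cdot\nabla w-u\,\partial_tw=0\qquad\text{for all }w\in C_c^\infty(\R^n\times[0,\infty)).
\]
Then $u=\xi\cdot X+c$ for some $\xi\in\R^n$ and $c\in\R$, and $e_n\cdot A_0\xi=0$.
\end{lemma}

\begin{proof}
Mollification in $z$ preserves the hypotheses, and the conclusion passes to limits. So we may assume that $u$ is smooth in $z$. The equation expresses $\partial_n^2u$ in terms of $z$-derivatives of $u$ and $\partial_nu$. By induction, $u$ is smooth up to $x_n=0$. Hence $H=e_n\cdot A_0\nabla u$ solves the same equation and vanishes at $x_n=0$.

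A linear change of the spatial variables turns the equation into the heat equation in a half-space. There $H$ extends by odd reflection to an entire solution, and the means of $|H|$ over the balls $B_\rho(0)$, $\rho\ge1$, are bounded. The interior estimate
\[
 \sup_{B_\rho(0)}|\nabla H|\lesssim\rho^{-1}\fint_{B_{2\rho}(0)}|H|
\]
shows that $\nabla H=0$, and so $H=0$.

Thus $u$ is constant along the lines with direction $A_0^Te_n$, which are transversal to the boundary. Extend $u$ along these lines to an entire solution. The means of $|\nabla u|$ over large balls remain bounded, so the same interior estimate gives $\nabla^2u=0$. The equation then gives $\partial_tu=0$.
\end{proof}

\begin{proposition}\label{blow}
For each $\gamma\in(0,1)$ there is $K=K(n,\lambda,\Lambda,\gamma)\ge L$ such that, if $\eps\le1/K$, then for all $z\in\Delta_1$ and $r\le1/K$,
\begin{equation}\label{blowest}
 U_r^*(z)\le K\big(|\eta_r*f(z)|+Mg(z)\big)+\gamma\big(M^2F(z)+r^{-1/2}M^2G(z)\big).
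\end{equation}
\end{proposition}

\begin{proof}
Suppose not. For each large $j$ there is then a $2^{-j}$-flat solution for which \eqref{blowest} fails with $K=2^j$, at some $z_j\in\Delta_1$ and some $r_j\le2^{-j}$. Move $z_j$ to the origin, and dilate parabolically so that $r_j$ becomes $1$. After multiplying by a constant and adding a constant, we obtain solutions $u_j$ on $T_{2^j}$ with
\[
 \fint_{W_1^*}|\nabla u_j|^2=1,\qquad\fint_{W_1}u_j=0 .
\]
Transform $f$, $g$, $F$ and $r_j^{-1/2}G$ in the same way as $\nabla u$, and call the results $f_j,g_j,F_j,G_j$. The failure of \eqref{blowest} gives
\begin{equation}\label{norm}
 |\eta*f_j(0)|+Mg_j(0)\le2^{-j},\qquad M^2F_j(0)+M^2G_j(0)\le1/\gamma .
\end{equation}

\emph{Step 1. Compactness.} Fix $\rho\ge1$ and let $j$ be large. By \eqref{maj} and \eqref{norm}, the averages $U_h$ of $u_j$ satisfy
\begin{equation}\label{Uh}
 \fint_{\Delta_\rho}U_h\le\gamma^{-1}(1+h^{-1/2})\qquad(h\le\rho).
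\end{equation}
With \eqref{layer} this gives
\begin{equation}\label{thin}
 \fint_{T_\rho}|\nabla u_j|\lesssim\gamma^{-1},\qquad
 \iint_{\Delta_\rho\times(0,h)}|\nabla u_j|\le C_{\rho,\gamma}\,h^{1/2}\quad(h\le1).
\end{equation}

Every interior point has a neighbourhood that lies in $W_h(y)$ for some $h$ and for all $y$ in an open set. So \eqref{Uh} bounds $\nabla u_j$ in $L^2_\loc$ of the open half-space. By \eqref{poin} on large boxes, $u_j$ is bounded there too. By \eqref{poin} on a grid of small boxes, $u_j$ is uniformly approximated in $L^2_\loc$ by step functions, and so it is precompact. Along a subsequence, $u_j\to u_\infty$ strongly and $\nabla u_j\to\nabla u_\infty$ weakly in $L^2_\loc$.

The second bound in \eqref{thin} carries this convergence up to the boundary. It shows that $\nabla u_j\to\nabla u_\infty$ weakly in $L^1(T_\rho)$. It also gives
\[
 \Big\|u_j(\cdot,x_n)-\fint_{h/2}^hu_j(\cdot,y_n)\,dy_n\Big\|_{L^1(\Delta_\rho)}\le C_{\rho,\gamma}\,h^{1/2}\qquad(0\le x_n<h),
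\]
and the same for $u_\infty$. Hence $u_j\to u_\infty$ in $L^1(T_\rho)$, and the traces converge in $L^1(\Delta_\rho)$.

\emph{Step 2. The limit vanishes.} We may assume that the frozen matrices $A_{z_j,r_j}$ converge to an elliptic matrix $A_0$. Fix $w\in C_c^\infty(\R^n\times[0,\infty))$. Apply Lemma~\ref{freeze} at $(z_j,r_j)$, use $\beta_s\le\eps MF$, and rescale. Together with \eqref{norm}, this gives
\[
 \Big|\iint A_{z_j,r_j}\nabla u_j\cdot\nabla w-u_j\,\partial_tw\Big|
 \le C_w\Big(Mg_j(0)+2^{-j}\big(M^2F_j(0)+MG_j(0)\big)\Big)\longrightarrow0 .
\]
By this and the first bound in \eqref{thin}, Lemma~\ref{liouville} applies to $u_\infty$. So $u_\infty=\xi\cdot X+c$ with $e_n\cdot A_0\xi=0$.

Since the traces converge, $(\xi_1,\dots,\xi_{n-1})=\lim_j\eta*f_j(0)=0$. Ellipticity then forces $\xi_n=0$, and $c=0$ because $u_\infty$ has mean zero on $W_1$. Thus $u_j\to0$ in $L^2_\loc$. Caccioppoli's inequality now gives $\fint_{W_1^*}|\nabla u_j|^2\to0$, which is a contradiction.
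\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
The statement is invariant under rigid motions, time translations and dyadic parabolic dilations. Under a dilation, $g$ and $F$ transform like $\nabla u$, and $G$ acquires the extra factor $R^{-1/2}$. So we may take $P=0$ and $R=1$.

Flatten the boundary by Lemma~\ref{flatten}. By the first bound in \eqref{compare}, condition \eqref{maj} holds for fixed multiples of $F\circ\Phi$ and $G\circ\Phi$, restricted to $\Delta_8$. We continue to write $F$, $G$ and $g$ for the flattened functions.

Let $K$ be given by Proposition~\ref{blow} for a parameter $\gamma'$, and suppose that $\eps\le1/K$. Insert Proposition~\ref{tang} in \eqref{blowest}, and use the second bound in \eqref{compare}. For $z\in\Delta_1$ and $r\le1/K$ we obtain
\[
 \UU_r(\Phi(z,0))\le F'(z)+r^{-1/2}G'(z)+CK\Theta ,
\]
where
\[
 F'=CK(Mf^1+Mg)+C\gamma'M^2F,\qquad G'=C(K\eps+\gamma')M^2G .
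\]
Since $S\subset\Phi(\Delta_1\times\{0\})$ and $\Phi(T_{16})\subset B^*$, this gives \eqref{loc1}. By the maximal theorem and Proposition~\ref{tang},
\[
 \|F'\|_p\le CK\|g\|_p+C(K\eps+\gamma')\|F\|_p,\qquad\|G'\|_2\le C(K\eps+\gamma')\|G\|_2,
\]
with $C=C(n,p,\lambda,\Lambda)$. Choose $\gamma'$ small compared with $\gamma$; this fixes $K$. Then choose $\delta_0\le\ell_0$ so small that $K\eps\le\gamma'$. This proves \eqref{loc2}.
\end{proof}

\section{Bounded Lipschitz cylinders}\label{S:bdd}

Let $\OO$ be bounded, and rescale so that $r_0=1$. In this section, constants $C$ and $c$ may also depend on the Lipschitz character. Let $I_k=(k,k+1)$ for $k\in\mathbb Z$, and let $\OO_\rho=\{X\in\OO:\dist(X,\partial\OO)>\rho\}$.

The last term of \eqref{loc1} is of lower order, and we estimate it directly by duality. As in \cite{DLP3,DL}, the point is that energy decays exponentially in time. We also use local boundedness \cite{AS}: a weak solution of $\partial_tw=\divg(A\nabla w+E)$ in $B_{2\rho}(Y)$, where $A$ satisfies \eqref{ell}, obeys
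\begin{equation}\label{moser}
 \sup_{B_\rho(Y)}|w|\lesssim\Big(\fint_{B_{2\rho}(Y)}w^2\Big)^{1/2}+\rho\,\|E\|_{L^\infty(B_{2\rho}(Y))}.
\end{equation}

\begin{lemma}\label{lower}
Let $A$ satisfy \eqref{ell}, and let $u$ be an energy solution with datum $g\in L^p(\pom)$. For fixed $\rho>0$, the numbers
\[
 m_k=\|\nabla u\|_{L^1(\OO\times I_k)}+\|\nabla u\|_{L^2(\OO_\rho\times I_k)}
\]
satisfy $\big(\sum_km_k^p\big)^{1/p}\le C_\rho\|g\|_p$.
\end{lemma}

\begin{proof}
Let $E$ be a vector field supported in $\OO\times I_k$, with $\|E\|_2\le C$ and with $|E|\le1$ outside $\OO_\rho\times I_k$. The Galerkin method gives a solution $w$ of the backward Neumann problem
\[
 -\langle\partial_tw,\zeta\rangle+\int_\OO A\nabla\zeta\cdot\nabla w=\int_\OO E\cdot\nabla\zeta
 \quad(\zeta\in H^1(\OO)),\qquad w=0\text{ for }t\ge k+1 .
\]
Taking $\zeta=1$ shows that $w(\cdot,t)$ has mean zero. Taking $\zeta=w$ gives
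\[
 -\frac d{dt}\|w\|_{L^2(\OO)}^2+\lambda\|\nabla w\|_{L^2(\OO)}^2\le\lambda^{-1}\|E\|_{L^2(\OO)}^2 .
\]
By the inequalities of Poincar\'e and Gronwall, $\|w(\cdot,t)\|_{L^2(\OO)}\le Ce^{-c|t-k|}$ and $\nabla w\in L^2(\Omega)$. Thus $w\in L^2(\R;H^1(\OO))$ and $\partial_tw\in L^2(\R;H^1(\OO)^*)$. Plancherel's theorem in $t$ then gives $w\in\E$.

In each boundary chart, flatten by the shear $x_n\mapsto x_n-\phi(x)$ and reflect $w$ evenly. The reflected function solves, with time reversed, an equation to which \eqref{moser} applies. Hence
\[
 |w(X,t)|\le C_\rho e^{-c|t-k|}\qquad\text{near }\pom .
\]
It follows, by time cutoffs and mollification in the charts, that $w$ is a limit in $\E$ of functions in $C_c^\infty(\overline\Omega)$ whose traces converge in $L^{p'}(\pom)$. So $\af(u,w)=\int_{\pom}gw$.

On the other hand, $\af(\zeta,w)=\iint E\cdot\nabla\zeta$ for $\zeta\in C_c^\infty(\overline\Omega)$, and by density for $\zeta=u$. Therefore
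\[
 \Big|\iint E\cdot\nabla u\Big|=\Big|\int_{\pom}gw\Big|\le C_\rho\sum_je^{-c|j-k|}\|g\|_{L^p(\partial\OO\times I_j)} .
\]
Taking the supremum over $E$, we obtain the same bound for $m_k$. Young's inequality for sequences finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{est} on bounded domains]
Fix $R\le1$, depending only on $n$ and the character, so small that the geometric hypothesis of Proposition~\ref{local} holds at every $P\in\pom$. Let $\{P_i\}$ be a maximal $R$-separated subset of $\pom$. The corresponding sets $S_i$ cover $\pom$, and the sets $S_i^*$ have overlap at most $C_2=C_2(n)$. Take $\gamma=1/(2C_2)$. The resulting $\delta_0$ does not depend on $N$ or $C_0$.

Let $(F,G)$ be a majorant. Let $F_i',G_i'$ be the functions given by Proposition~\ref{local} on $S_i$, extended by zero, and let $\Theta_i$ be the last term of \eqref{loc1}. Put
\[
 F''=\sup_i\Theta_i\mathbf 1_{S_i}+\sup_{r>R/K}\UU_r,\qquad
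 F'=F''+\sup_iF_i',\qquad G'=\sup_iG_i' .
\]
Then $\UU_r\le F'+r^{-1/2}G'$ almost everywhere, for every $r$.

Since $\OO$ is bounded, each cone has bounded extent in time. So at a boundary point with time coordinate $t$ we have $F''\le C\sum_{|k-t|\le C}m_k$, where $m_k$ is defined with any fixed $\rho\le R/(2K)$. Lemma~\ref{lower} gives $\|F''\|_p\le C\|g\|_p$. By \eqref{loc2} and the bounded overlap,
\[
 \|F'\|_p\le C\|g\|_p+\gamma C_2^{1/p}\|F\|_p,\qquad\|G'\|_2\le\gamma C_2^{1/2}\|G\|_2 .
\]
Thus \eqref{contract} holds, and Lemma~\ref{iterate} gives \eqref{est}. Together with Section~\ref{ss:ext}, this completes the proof of Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{rem:C}
On bounded domains the constant in \eqref{est} cannot be independent of the character. Let $A=I$, and let $\OO$ be the set of points within distance $1$ of the segment $[-R,R]e_1$, where $R\ge1$. This domain is $C^1$, so $\ell$ can be taken as small as we like.

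Take a nonzero $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$, and let $g=\operatorname{sgn}(x_1)\chi(t/T)$. This is an energy datum, because its spatial integral vanishes at each time. Test \eqref{weak} with $x_1\chi(t/T)$, and use $\int_\OO x_1=0$ and the spatial Poincar\'e inequality. For $T$ large, depending on $R$, we get
\[
 R^2T\lesssim\Big(1+\frac{C_R}T\Big)\iint_{\OO\times(-T,T)}|\nabla u|\lesssim(RT)^{1/p'}\|\wt N(\nabla u)\|_p .
\]
Since $\|g\|_p\simeq(RT)^{1/p}$, the constant in \eqref{est} is at least a fixed multiple of $R$.
\end{remark}

\end{document}
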